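\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Xan}{X^{\mathrm{an}}}
\newcommand{\Aan}{\mathbb{A}^{1,\mathrm{an}}}
\newcommand{\Pan}{\mathbb{P}^{1,\mathrm{an}}}
\newcommand{\ptrop}{\varphi_{\mathrm{trop}}}
\newcommand{\AS}{\mathcal{A}}
\newcommand{\DS}{\mathcal{D}}
\newcommand{\LS}{\mathcal{L}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

\title[Poincar\'e duality for Mumford curves]{An elementary proof of Poincar\'e duality for the tropical Dolbeault cohomology of Mumford curves}
\author{Claude}
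\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jell and Wanner proved Poincar\'e duality for the tropical Dolbeault cohomology of open subsets of smooth Berkovich curves which contain no point of positive genus. We give a short proof of their theorem, including the case of the trivially valued projective line. It rests on an explicit formula for compactly supported $d''$-primitives and needs no tropical modifications, no duality for tropical manifolds and no potential theory.

\bigskip

\noindent
MSC: Primary 32P05; Secondary 14G22, 14T20

\bigskip

\noindent
Keywords: Berkovich curves, Mumford curves, Superforms, Tropical Dolbeault cohomology, Poincar\'e duality
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By pulling back Lagerberg's superforms \cite{Lag} along tropicalization maps, Chambert-Loir and Ducros \cite{CLD} equipped Berkovich spaces with sheaves $\AS^{p,q}$ of real differential forms and with differentials $d'$ and $d''$. Algebraic versions of the construction were given by Gubler \cite{Gub} and by Jell \cite{JellThesis}, whose version we use. For an open set $V$, let $\HH^{p,q}(V)$ be the $d''$-cohomology of all forms on $V$ and $\HH^{p,q}_c(V)$ that of the forms with compact support. Their dimensions are written $h^{p,q}(V)$ and $h^{p,q}_c(V)$.

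Fix a complete non-archimedean field $K$ which is algebraically closed. On a curve over $K$, only $p,q\in\{0,1\}$ occur. The groups $\HH^{0,q}$ are topological by Jell's Poincar\'e lemma \cite{JellPL}. Jell and Wanner \cite{JW} determined the other groups for Mumford curves. The following three theorems are theirs, and our purpose is to prove them more simply.

\begin{thm}\label{thm global}
Suppose that $X=\mathbb{P}^1_K$, or that $X$ is a Mumford curve and the valuation of $K$ is non-trivial. If $g$ is the genus of $X$, then
\[
h^{0,0}(\Xan)=h^{1,1}(\Xan)=1\quad\text{and}\quad h^{1,0}(\Xan)=h^{0,1}(\Xan)=g.
\]
\end{thm}

This follows from the main result, in which $^*$ denotes the algebraic dual of a real vector space.

\begin{thm}[Poincar\'e duality]\label{thm PD}
Let $X$ be a smooth curve over $K$ and let $V\subset\Xan$ be open. If the valuation of $K$ is non-trivial, suppose that $V$ contains no type $2$ point of positive genus. If it is trivial, suppose that $X=\mathbb{P}^1_K$. Then the pairing $(\alpha,\beta)\mapsto\int\alpha\wedge\beta$ induces isomorphisms
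\[
\HH^{p,q}(V)\xrightarrow{\ \sim\ }\HH^{1-p,1-q}_c(V)^*\qquad\text{for all }p,q.
\]
\end{thm}

Duality also gives the cohomology of strictly simple open subsets (see Definition \ref{def simple}).

\begin{thm}\label{thm local}
Suppose that the valuation of $K$ is non-trivial and that $X$ is a smooth projective curve. Let $V\neq\Xan$ be a strictly simple open subset with $k$ boundary points and without type $2$ points of positive genus. Then
\[
h^{0,0}(V)=h^{1,1}_c(V)=1,\qquad h^{1,0}(V)=h^{0,1}_c(V)=k-1,
\]
and all other $h^{p,q}(V)$ and $h^{p,q}_c(V)$ are zero.
\end{thm}

Let us describe the method. As in \cite{JW}, standard sheaf theory reduces Theorem \ref{thm PD} to a basis of open subsets $W$ of the affine line, and the real task is to compute $\HH^{p,q}_c(W)$. Jell and Wanner write this group as a direct limit over tropicalizations of linear embeddings. They prove that these are smooth tropical curves and that the transition maps are compositions of tropical modifications. They then invoke the invariance of cohomology under modifications \cite{Shaw,Smacka} and Poincar\'e duality for tropical manifolds \cite{JSS}.

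We replace all of these steps by one formula. Take for $W$ an open disc with finitely many closed discs removed. Since rational functions split into linear factors, a compactly supported $(1,1)$-form on $W$ is a finite sum $\omega=\sum_b d'\log|T-b|\wedge\beta_b$ with $b\in K$. Since $\Pan$ is simply connected, $\beta_b=d''f_b$ for a function $f_b$, and we choose the constant of integration so that $f_b(b)=0$. Then
\[
\gamma=-\sum\nolimits_b f_b\,d'\log|T-b|
\]
satisfies $d''\gamma=\omega$. The choice of constants removes the singularities of $\gamma$ at the points $b$, and it also forces $\gamma$ to vanish near every removed disc. Outside the large disc, $\gamma$ vanishes as soon as $\int\omega=0$. We never have to determine the shape or the weights of a tropical curve other than a straight line.

Factoring rational functions is also the starting point of the linear charts in \cite[Section 3]{JW}, and our passage from local to global is that of \cite[Section 4]{JW}. The new part is the direct solution of the $d''$-equation with compact support in Proposition \ref{prop key}. Its statement resembles the classical moment conditions for solving the $\bar\partial$-equation with compact support in a plane domain.

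Section \ref{sec prelim} fixes the definitions and lists the foundational results which we quote. Section \ref{sec line} contains the computation on the line. Theorem \ref{thm PD} is deduced in Section \ref{sec PD}, and Theorems \ref{thm global} and \ref{thm local} in Section \ref{sec Mumford}.

\subsection*{Recent developments}

Over non-trivially valued fields, Jell \cite{JellHodge} characterized the smooth projective curves which satisfy Poincar\'e duality. In particular, he showed that duality can fail in the presence of points of positive genus. His argument uses an exponential sequence and Thuillier's potential theory \cite{Thu}. It reproves Theorem \ref{thm global} over such fields, while his results on open subsets take Theorem \ref{thm PD} as an input. In \cite{JellInt} he treats Mumford curves with more general coefficients, again by means of tropical duality. Gubler, Jell and Rabinoff \cite{GJR} develop forms on metric graphs and obtain duality on every smooth proper curve for the larger class of weakly smooth forms. We do not reprove these extensions.

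\section{Preliminaries}\label{sec prelim}

This section collects what we need about forms and about the topology of curves. Throughout, $X$ is a smooth connected algebraic curve over $K$. The valuation may be trivial unless we say otherwise.

\subsection{Tropical curves and differential forms}

A \emph{superform} on an open subset of $\R^r$ is an element of the exterior algebra, over the smooth functions, on symbols $d'y_i$ of bidegree $(1,0)$ and $d''y_i$ of bidegree $(0,1)$. The antiderivations $d'$ and $d''$ kill these symbols and send a function $g$ to $\sum\partial_ig\,d'y_i$ and $\sum\partial_ig\,d''y_i$, respectively.

Let $\varphi=(f_1,\dots,f_r)\colon U\to\mathbb{A}^r$ be a closed embedding of an affine open subset of $X$, with no $f_i$ identically zero. The map
\[
\ptrop=(\log|f_1|,\dots,\log|f_r|)\colon U^{\mathrm{an}}\to[-\infty,\infty)^r
\]
is proper. Its image $Y$ is a tropical curve. Thus $Y$ is the closure of a finite union of \emph{edges} $\sigma\subset\R^r$, which are segments or rays of rational direction and carry weights $m_\sigma>0$.

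A form on an open subset $\Omega\subset Y$ is given on $\Omega\cap\R^r$ by a superform, where superforms with the same restriction to every edge are identified. Near a point of $\Omega\setminus\R^r$ it is required to be constant in bidegree $(0,0)$ and zero in all other bidegrees. The sheaves $\AS^{p,q}$ on $\Xan$ are obtained by gluing the pullbacks of such forms to the \emph{charts} $\ptrop^{-1}(\Omega)$; see \cite[Section 3.2]{JellThesis} or \cite[Section 2.1]{JW}. Pullback respects $d'$, $d''$ and $\wedge$, and $\AS^{p,q}=0$ if $p>1$ or $q>1$. The $(0,0)$-forms are real-valued functions, called \emph{smooth}.

By construction, near any point $x$ a $(1,1)$-form can be written as
\begin{equation}\label{eq local}
\omega=\sum\nolimits_i d'\log|f_i|\wedge\beta_i,
\end{equation}
with $(0,1)$-forms $\beta_i$ and rational functions $f_i$ which have neither a zero nor a pole at $x$. For such an $f_i$ and a smooth function $g$ we have
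\begin{equation}\label{eq Leibniz}
d''\bigl(g\,d'\log|f_i|\bigr)=-\,d'\log|f_i|\wedge d''g.
\end{equation}

We quote three foundational facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Open subsets of $\Xan$ are locally compact, locally path connected, paracompact Hausdorff spaces \cite[Chapter 4]{Ber90}. They admit smooth partitions of unity; see \cite[Proposition 3.3.6]{CLD} and \cite[Sections 3.2 and 3.3]{JellThesis}.

\item\label{F2} There is a linear functional $\int$ on $\AS^{1,1}_c(\Xan)$. On the pullback of a compactly supported form $\eta$ on $\Omega$ its value is $\sum_\sigma m_\sigma\int_\sigma\eta$. Here $\int_\sigma g\,d't\wedge d''t=\int g\,dt$ for a lattice length parameter $t$ on $\sigma$. Stokes' formula $\int d''\gamma=0$ holds for $\gamma\in\AS^{1,0}_c(\Xan)$. See \cite[Section 5]{Gub} and \cite[Sections 3.2 and 3.3]{JellThesis}.

\item\label{F3} If the valuation is non-trivial, then forms, differentials, products and integrals agree with the analytically defined ones of \cite{CLD}; see \cite[Section 7]{Gub} and \cite[Theorem 3.2.41, Lemma 3.2.59]{JellThesis}. Hence they are preserved by analytic isomorphisms between open subsets of curves.
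\end{enumerate}

Forms with compact support are extended by zero without comment. The next lemma is known: (ii) is the one-dimensional case of \cite{JellPL}, and (iii) appears in \cite[Section 2.1]{JW}. We include the short arguments.

\begin{lem}\label{lem basic}
\begin{enumerate}[label=\textup{(\roman*)}]
\item A smooth function is constant near each $K$-rational point of its domain.
\item A smooth function $f$ with $d''f=0$ is locally constant. Every form of bidegree $(p,1)$ is locally $d''$-exact.
\item If $V\subset\Xan$ is open and $0\neq\alpha\in\AS^{p,0}(V)$, then $\int\alpha\wedge\beta\neq0$ for some $\beta\in\AS^{1-p,1}_c(V)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i) and (ii), represent the given form in a chart around a point $x$. We may assume that $z=\ptrop(x)$ lies in $\R^r$, since otherwise the form is constant or zero near $x$.

(i) If $x\in X(K)$, then near $x$ we have $|f_i-f_i(x)|<|f_i(x)|$ for all $i$, so $\ptrop$ is constant there.

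(ii) In a small ball around $z$, the curve $Y$ is a union of segments issuing from $z$. This gives the first claim. For $\beta=\sum g_j\,d''y_j$, define a smooth function on the ball by
\[
F(z+v)=\int_0^1\sum\nolimits_j g_j(z+sv)\,v_j\,ds.
\]
Then $\frac{d}{dt}F(z+tv)=\sum_j g_j(z+tv)v_j$, so $d''F=\beta$ on each segment. This settles $p=0$, and the case $p=1$ follows by \eqref{eq local} and \eqref{eq Leibniz}.

(iii) In some chart contained in $V$, there is an open interval of an edge on which $\alpha$ is given by $g$ or by $g\,d't$, with $g$ nowhere zero. Take a bump function $h\geq0$ on this interval, and let $\beta$ be the pullback of $h\,d't\wedge d''t$ or of $h\,d''t$, respectively. Its support is compact because $\ptrop$ is proper, and $\int\alpha\wedge\beta=m_\sigma\int gh\,dt\neq0$.
\end{proof}

\subsection{Berkovich curves and Mumford curves}

A point $x\in\Xan$ has \emph{type $2$} if the residue field of $\mathscr{H}(x)$ is a function field in one variable over the residue field of $K$. The \emph{genus} $g(x)$ is the genus of this function field. A \emph{Mumford curve} is a smooth projective curve of positive genus having a semistable model whose special fibre has only rational components. We use the following structure theory. In \ref{S2} and \ref{S3} the valuation is non-trivial, and \ref{S3} is needed only in Section \ref{sec Mumford}.

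\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} The space $\Pan$ is compact and contractible, and closed discs in it are connected \cite[1.4.4, Section 4.2]{Ber90}. For the trivial valuation, $\Pan$ is a star of segments joining the Gauss point to the points of $\mathbb{P}^1(K)$.

\item\label{S2} Every point of $\Xan$, other than a type $2$ point of positive genus, has an open neighborhood isomorphic to an open subset of $\Pan$ \cite[Proposition 2.2.1]{Ber07}.

\item\label{S3} Let $X$ be projective of genus $g$. The dual graph of the special fibre of a semistable model embeds in $\Xan$ as a \emph{skeleton} $\Sigma$. There is a retraction $\tau\colon\Xan\to\Sigma$, locally constant off $\Sigma$, and a strong deformation retraction onto $\Sigma$ along the fibres of $\tau$. Each vertex is a type $2$ point whose genus is the geometric genus of the corresponding component. All other type $2$ points have genus $0$, and $g=b_1(\Sigma)+\sum_xg(x)$. See \cite[Section 4.3]{Ber90} and \cite[Sections 3 and 4]{BPR}.
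\end{enumerate}

\section{Cohomology of discs with holes in the Berkovich line}\label{sec line}

In this section we solve the $d''$-equation with compact support on a basis of open subsets of $\Aan=\Pan\setminus\{\infty\}$. Let $T$ be the coordinate. For $b\in K$ put
\[
u_b=\log|T-b|\colon\Pan\to[-\infty,\infty].
\]
This function is finite and smooth away from $b$ and $\infty$.

\subsection{Forms on the line}

\begin{lem}\label{lem primitive}
Every $\beta\in\AS^{0,1}(\Pan)$ equals $d''f$ for a smooth function $f$ on $\Pan$. For any such $f$ and any $b\in K$, the form $\beta$ vanishes near $b$ and $\infty$, and
\begin{equation}\label{eq Cauchy}
\int d'u_b\wedge\beta=f(\infty)-f(b).
\end{equation}
\end{lem}

Formula \eqref{eq Cauchy} is a version of the Poincar\'e--Lelong formula of \cite{CLD} for the function $T-b$. We check it directly.

\begin{proof}
By Lemma \ref{lem basic}(ii), the germs of local primitives of $\beta$ form a covering space of $\Pan$. By \ref{S1} this covering has a section $f$.

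By Lemma \ref{lem basic}(i), $f$ is constant near $b$ and near $\infty$. Choose $h\in C^\infty(\R)$ equal to $f(b)$ near $-\infty$ and to $f(\infty)$ near $+\infty$. Then $(f-h(u_b))\,d'u_b$ has compact support in $\Pan\setminus\{b,\infty\}$. Stokes' formula and \eqref{eq Leibniz} give
\[
\int d'u_b\wedge d''f=\int h'(u_b)\,d'u_b\wedge d''u_b=\int_\R h'(t)\,dt=f(\infty)-f(b).
\]
The middle equality is \ref{F2} for the isomorphism $T-b\colon\mathbb{A}^1\to\mathbb{A}^1$, whose tropical curve is $[-\infty,\infty)$ with weight $1$.
\end{proof}

\begin{lem}\label{lem factor}
Let $W\subset\Aan$ be open and $\omega\in\AS^{1,1}_c(W)$. There are a finite set $S\subset K$ and forms $\beta_b\in\AS^{0,1}_c(W\setminus\{b\})$ such that $\omega=\sum_{b\in S}d'u_b\wedge\beta_b$.
\end{lem}

\begin{proof}
Each point of $W$ has an open neighborhood $N\subset W$ on which \eqref{eq local} holds and which contains no zero or pole of any $f_i$. Splitting $f_i$ into linear factors gives $d'\log|f_i|=\sum_{b\in K}\ord_b(f_i)\,d'u_b$ on $N$. Hence $\rho\omega$ has the required shape for every smooth function $\rho$ with compact support in $N$. By \ref{F1}, $\omega$ is a finite sum of such forms $\rho\omega$.
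\end{proof}

\subsection{Primitives with compact support}

\begin{defn}\label{def holes}
A \emph{disc with holes} is a set $W=\Pan\setminus(D_0\cup\dots\cup D_n)$, where $n\geq0$ and
\[
D_0=\{u_{a_0}\geq r_0\},\qquad D_i=\{u_{a_i}\leq r_i\}\quad(1\leq i\leq n)
\]
for some $a_i\in K$ and $r_i\in\R$. The closed discs $D_i$ need not be disjoint. Note that $\infty\in D_0$ and that $a_i\in D_i$ for $i\geq1$.
\end{defn}

Discs with holes form a basis of the topology of $\Aan$. Indeed, since polynomials split, the sets $\{u_a<r\}$ and $\{u_a>r\}$ generate this topology. The sets of the first kind cover $\Aan$, and any two of them are nested or disjoint.

\begin{prop}\label{prop key}
Let $W$ be a disc with holes as in Definition \ref{def holes}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $d''$ is injective on $\AS^{0,0}_c(W)$ and on $\AS^{1,0}_c(W)$.
\item If $\beta\in\AS^{0,1}_c(W)$ and $\int d'u_{a_i}\wedge\beta=0$ for $1\leq i\leq n$, then $\beta\in d''\AS^{0,0}_c(W)$.
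\item If $\omega\in\AS^{1,1}_c(W)$ and $\int\omega=0$, then $\omega\in d''\AS^{1,0}_c(W)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) A $d''$-closed function in $\AS^{0,0}_c(W)$ is constant on $\Pan$ and vanishes at $\infty$, so it is zero. Let $\gamma\in\AS^{1,0}_c(W)$ be $d''$-closed. For every smooth $f$ on $\Pan$, Stokes' formula for $f\gamma$ gives $\int\gamma\wedge d''f=0$. By Lemma \ref{lem primitive}, $\gamma$ therefore pairs to zero with all $(0,1)$-forms, and $\gamma=0$ by Lemma \ref{lem basic}(iii).

For the other two parts, note that a smooth function $f$ on $\Pan$ is locally constant off $\supp(d''f)$. As the $D_i$ are connected, we obtain:
\begin{equation}\label{eq constant}
\text{if $\supp(d''f)\subset W$, then $f$ is constant near each $D_i$.}
\end{equation}

(ii) Write $\beta=d''f$ on $\Pan$ with $f(\infty)=0$. By \eqref{eq Cauchy}, the hypothesis says that $f(a_i)=0$ for $1\leq i\leq n$. By \eqref{eq constant}, $f$ vanishes near $D_0\cup\dots\cup D_n$, so it has compact support in $W$.

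(iii) Write $\omega=\sum_{b\in S}d'u_b\wedge\beta_b$ as in Lemma \ref{lem factor}. Choose $f_b$ on $\Pan$ with $d''f_b=\beta_b$ and $f_b(b)=0$. Then $f_b$ vanishes near $b$, so $f_b\,d'u_b$ extends by zero across $b$. Thus
\[
\gamma=-\sum_{b\in S}f_b\,d'u_b
\]
is a $(1,0)$-form on $\Aan$, and $d''\gamma=\omega$ by \eqref{eq Leibniz}. It remains to show that $\gamma$ vanishes near each $D_i$.

Let $i\geq1$. If $b\in D_i$, then $f_b=0$ near $D_i$ by \eqref{eq constant}. If $b\notin D_i$, then $\{|T-a_i|<|b-a_i|\}$ is a neighborhood of $D_i$ on which $u_b$ is constant. In both cases $f_b\,d'u_b=0$ near $D_i$.

Now consider $D_0$. If $b\in D_0$, then $f_b=0=f_b(\infty)$ near $D_0$. If $b\notin D_0$, then $\{|T-a_0|>|b-a_0|\}$ is a neighborhood of $D_0$ on which $u_b=u_{a_0}$, and $f_b=f_b(\infty)$ near $D_0$. In both cases $f_b\,d'u_b=f_b(\infty)\,d'u_{a_0}$ near $D_0\setminus\{\infty\}$. Finally, \eqref{eq Cauchy} gives
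\[
\sum_{b\in S}f_b(\infty)=\sum_{b\in S}\int d'u_b\wedge\beta_b=\int\omega=0,
\]
so $\gamma$ vanishes near $D_0\setminus\{\infty\}$ as well. Since $D_0$ is a neighborhood of $\infty$, the support of $\gamma$ is a compact subset of $W$.
\end{proof}

\section{Poincar\'e duality}\label{sec PD}

We now dualize Proposition \ref{prop key} and compare two fine resolutions of the same sheaf. Fix $p\in\{0,1\}$. For $V\subset\Xan$ open, put
\[
\DS^{p,q}(V)=\AS^{1-p,1-q}_c(V)^*,
\]
with restriction maps dual to extension by zero. Partitions of unity show that $\DS^{p,q}$ is a sheaf. Like $\AS^{p,q}$, it is a module over $\AS^{0,0}$, and hence it is fine. Define
\begin{align*}
\PD&\colon\AS^{p,q}\to\DS^{p,q}, & \PD(\alpha)(\beta)&=\int\alpha\wedge\beta,\\
\delta&\colon\DS^{p,0}\to\DS^{p,1}, & \delta\lambda&=(-1)^{p+1}\lambda\circ d''.
\end{align*}
Stokes' formula gives $\delta\circ\PD=\PD\circ\, d''$. Let $\LS^p$ be the kernel of $d''$ on $\AS^{p,0}$.

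\begin{lem}\label{lem dual}
For every disc with holes $W$, the sequence
\[
0\to\LS^p(W)\xrightarrow{\PD}\DS^{p,0}(W)\xrightarrow{\ \delta\ }\DS^{p,1}(W)\to0
\]
is exact.
\end{lem}

\begin{proof}
The map $\PD$ is injective by Lemma \ref{lem basic}(iii). The map $\delta$ is surjective because, up to sign, it is dual to an injective map by Proposition \ref{prop key}(i).

Let $\delta\lambda=0$, so that $\lambda$ vanishes on $d''\AS^{1-p,0}_c(W)$. Consider the finite subset $E\subset\LS^p(W)$ given by $E=\{1\}$ if $p=0$ and by $E=\{d'u_{a_1},\dots,d'u_{a_n}\}$ if $p=1$. By Proposition \ref{prop key}(iii) or (ii), respectively, $\lambda$ vanishes on the common kernel of the finitely many functionals $\PD(\alpha)$ with $\alpha\in E$. Therefore $\lambda$ is a linear combination of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm PD}]
The topology of $V$ has a basis of open sets isomorphic to discs with holes, by isomorphisms which respect forms and integrals. For $X=\mathbb{P}^1_K$ this is seen with the two coordinates $T$ and $1/T$. The remaining case then follows from \ref{S2} and \ref{F3}. By Lemma \ref{lem basic}(ii) and Lemma \ref{lem dual}, the sequences of sheaves
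\[
0\to\LS^p\to\AS^{p,0}\xrightarrow{d''}\AS^{p,1}\to0,
\qquad
0\to\LS^p\xrightarrow{\PD}\DS^{p,0}\xrightarrow{\ \delta\ }\DS^{p,1}\to0
\]
are thus exact on $V$. They are fine resolutions of $\LS^p$ on a paracompact space, and $\PD$ is a morphism between them which extends the identity of $\LS^p$. Hence $\PD$ induces isomorphisms
\[
\HH^{p,q}(V)\xrightarrow{\ \sim\ }\HH^q\bigl(\DS^{p,\bullet}(V),\delta\bigr).
\]
The right hand side is $\HH^{1-p,1-q}_c(V)^*$, since taking duals of vector spaces is exact.
\end{proof}

\section{Cohomology of Mumford curves}\label{sec Mumford}

The dimension formulas now reduce to topology, as they do in \cite[Section 5]{JW}. By Lemma \ref{lem basic}(ii) and \ref{F1}, the complex $\AS^{0,\bullet}$ is a fine resolution of the constant sheaf $\R$. For every open $V\subset\Xan$ we therefore have, in terms of sheaf cohomology,
\begin{equation}\label{eq top}
\HH^{0,q}(V)=\HH^q(V,\R)\quad\text{and}\quad\HH^{0,q}_c(V)=\HH^q_c(V,\R).
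\end{equation}

\begin{proof}[Proof of Theorem \ref{thm global}]
If $X$ is a Mumford curve, then by \ref{S3} the space $\Xan$ has no point of positive genus and is homotopy equivalent to a connected graph with first Betti number $g$. If $X=\mathbb{P}^1_K$, then $\Xan$ is contractible. In both cases \eqref{eq top} gives $h^{0,0}=1$ and $h^{0,1}=g$. As $\Xan$ is compact, Theorem \ref{thm PD} yields $h^{1,1}=1$ and $h^{1,0}=g$.
\end{proof}

We recall the following notion from \cite[Section 5]{JW}.

\begin{defn}\label{def simple}
Let $X$ be projective and the valuation non-trivial. An open set $V\subset\Xan$ is \emph{strictly simple} in either of two cases:
\begin{enumerate}[label=(\alph*)]
\item $V$ is isomorphic to an open disc or an open annulus, and $\overline V$ is simply connected;
\item $V=\tau^{-1}(\Gamma)$ for an open subset $\Gamma$ of a skeleton $\Sigma$ such that $\Gamma$ and $\overline\Gamma$ are simply connected.
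\end{enumerate}
\end{defn}

\begin{proof}[Proof of Theorem \ref{thm local}]
We first check that $\partial V$ is finite and that $V$ and $\overline V$ are simply connected. In case (a), $V$ is contractible and has at most two boundary points \cite[Section 3]{ABBR}. In case (b), we have $\partial V\subset\Sigma$ because $\tau$ is locally constant off $\Sigma$. Hence $\partial V=\overline\Gamma\setminus\Gamma$, which is finite, and by \ref{S3} the spaces $V$ and $\overline V$ deformation retract onto $\Gamma$ and $\overline\Gamma$.

Since $\partial V$ is finite, $\overline V$ is locally path connected, as is $V$. Both spaces thus have $\HH^0(\,\cdot\,,\R)=\R$ and $\HH^1(\,\cdot\,,\R)=0$. In particular $h^{0,0}(V)=1$ and $h^{0,1}(V)=0$. The exact sequence of the compact pair $(\overline V,\partial V)$ reads
\[
0\to\HH^0_c(V,\R)\to\R\to\R^k\to\HH^1_c(V,\R)\to0,
\]
where the middle map is the diagonal. We have $k\geq1$ because $\Xan$ is connected and $V\neq\Xan$. So $h^{0,0}_c(V)=0$ and $h^{0,1}_c(V)=k-1$. Theorem \ref{thm PD} turns these four values into $h^{1,1}_c(V)=1$, $h^{1,0}_c(V)=0$, $h^{1,1}(V)=0$ and $h^{1,0}(V)=k-1$.
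\end{proof}

\end{document}
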